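\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[Basic loci in mixed and equal characteristic]
{Basic loci of type $A_1$ in mixed and equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the affine Deligne-Lusztig varieties attached to Hilbert modular
and quaternionic Shimura varieties with their function field analogues, in odd
residue characteristic. Their irreducible components are towers of
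$\PP^1$-bundles with the same combinatorics. We show that one such tower, as an
abstract perfect scheme, determines a truncation of the ring of integers whose
length grows linearly with the depth of the tower. For unramified $p$-adic
fields we determine exactly when the components, and when the whole varieties,
are isomorphic to their analogues. For the supersingular locus of a Hilbert
modular variety of dimension $g$ at an inert prime, the two affine
Deligne-Lusztig varieties are isomorphic if and only if $g\le 5$ or $g=7$.
\end{abstract}

\maketitle

\section*{Introduction}

The basic locus of a Shimura variety is uniformized by an affine
Deligne-Lusztig variety \cite{RZ}, \cite{Zh}, and the latter can be defined
over any local field. When G\"ortz and He classified the basic loci of Coxeter
type \cite{GH}, they established the closure relations over $\FF_q((t))$. They
suggested using the function field case as a model for the $p$-adic one, since
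the known descriptions largely agree. By the work of Zhu \cite{Zh} and
Bhatt and Scholze \cite{BS}, both sides are now perfect schemes. So one can ask
how far the agreement goes. Are the two varieties isomorphic? Are at least
their irreducible components isomorphic?

There is evidence for the second statement. In the Coxeter cases, and more
generally in the fully Hodge-Newton decomposable cases \cite{GHN}, the strata
are classical Deligne-Lusztig varieties, which only involve the residue field.
The special fibers of local models also agree after perfection, see
\cite{AGLR}.

In this paper we study these questions for groups of type $A_1$. These groups
look particularly favorable. The building is a regular tree, so it carries no
information about the field beyond its residue field. Moreover, by the work of
Tian and Xiao \cite{TX} (see also \cite{XZ}), the irreducible components are
iterated $\PP^1$-bundles, indexed by data which do not involve the field. We
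show that the components nevertheless remember it.

Let $p$ be an odd prime and $k=\overline{\FF}_p$. Let $F$ be a local field with
residue field $\FF_q$ of characteristic $p$. Let $L$ be the completion of its
maximal unramified extension, with ring of integers $O$ and uniformizer
$\pi\in F$. Let $E/F$ be a finite unramified extension and
$G=\mathrm{Res}_{E/F}PGL_2$. Let $\mu$ be a minuscule cocharacter with $g\ge1$
non-trivial components, and suppose that the affine Deligne-Lusztig variety
$X_\mu(b)$ in the affine Grassmannian of $G$ is non-empty. Each irreducible
component of $X_\mu(b)$ has a \emph{shape}, which is a rooted forest, and a
\emph{depth}, which is the height of this forest (\S\ref{components}). A prime
will denote the same objects for a second local field $F'$. Isomorphisms of
varieties are isomorphisms of perfect $k$-schemes. They are not required to
respect any group action or stratification.

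Our main results are the following.

\begin{thmA}
Let $Z$ and $Z'$ be irreducible components of such varieties for $F$ and $F'$,
and let $\delta$ be the depth of $Z$.
\begin{enumerate}
\item Suppose that $Z$ and $Z'$ have the same shape. If $\delta\le3$, or if
there is an isomorphism $O/\pi^{\delta-2}\cong O'/\pi'^{\delta-2}$ inducing the
identity on $k$, then $Z\cong Z'$.
\item If $Z\cong Z'$, then $O/\pi^m\cong O'/\pi'^m$ for all $m$ with
$3m-2\le\delta$.
\end{enumerate}
\end{thmA}

For primes of good reduction the two bounds meet.

\begin{thmB}
Let $F$ be unramified over $\QQ_p$ and $F'=\FF_q((t))$. A component for $F$ of
depth at most $3$ is isomorphic to its analogue for $F'$. A component of depth
at least $4$ is not isomorphic to any component for $F'$.
\end{thmB}

In particular, the proportion of components of the basic locus which agree with
their analogues tends to $0$ as $g$ tends to infinity through even values
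(\S\ref{examples}).

\begin{thmC}
Let $F$ and $F'$ be as in Theorem B. Let $X$ and $X'$ be the affine
Deligne-Lusztig varieties for corresponding data, and let $n=\dim X$.
\begin{enumerate}
\item If $b$ is basic and $g$ is even, then $X\cong X'$ if and only if $n\le2$.
\item In all other cases, $X\cong X'$ if and only if $n\le3$.
\end{enumerate}
\end{thmC}

Thus for $b$ basic and $g=6$ the two varieties have isomorphic components, but
the components are glued differently.

The proofs have two main steps.
\begin{itemize}
\item An isomorphism of components induces an isometry between balls in the two
trees. This uses the nef cone, in the way familiar for Bott-Samelson varieties
\cite{LT}.
\item Such an isometry is semilinear on a smaller ball (Theorem
\ref{rigidity}). This replaces, for the projective line, the fundamental theorem
of projective geometry over $O/\pi^m$, which needs rank at least three
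\cite{Ba}.
\end{itemize}
The obstruction behind the second step is the carry in the addition of Witt
vectors, which is also basic in Buium's theory of $p$-jets \cite{Bu}. The
comparison of local fields through their truncations goes back to Krasner and
Deligne \cite{De}.

These results are narrower in scope than the classification in \cite{GH}. They
concern type $A_1$ only, and do not solve the comparison problem for general
groups. For ramified fields we do not determine the optimal bounds in Theorem A.

Section 1 introduces varieties of walks in the tree and compares them for close
fields. Section 2 recalls the components of $X_\mu(b)$. In section 3 we pass
from isomorphisms to isometries, and in section 4 we prove that these are
semilinear. Section 5 contains the proofs of the three theorems and some
examples.

\section{Preliminaries}

\subsection{Notation}\label{notation}
A \emph{variety} is a separated perfect $k$-scheme which is locally the
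perfection of a scheme of finite type. Morphisms of varieties are determined by
their effect on $k$-points. Suppose that a variety is a locally finite union of
closed subvarieties. Then a map on its $k$-points which is a morphism on each of
them is a morphism, by descent \cite[\S4]{BS}.

Regular functions on affine space are finite sums of monomials with exponents in
$\ZZ[1/p]_{\ge0}$. We use the word \emph{polynomial} only when all exponents are
integers.

Except in sections 2 and 5, $O$ is any complete discrete valuation ring with
residue field $k$, $\pi$ is a uniformizer and $L$ is the fraction field. The same
goes for $O'$, $\pi'$ and $L'$.

\subsection{Digits}
Every $x\in O$ has a unique Teichm\"uller expansion $x=\sum_i[x_i]\pi^i$. We
call the $x_i$ its \emph{digits}. In $W(k)$ we have
\[
[a]+[b]\equiv[a+b]+p[\gamma(a,b)]\pmod{p^2},\qquad
\gamma(a,b)=-\sum_{j=1}^{p-1}\frac1p\binom pj a^{j/p}b^{1-j/p}.
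\]
Since $p$ is odd, $[-a]=-[a]$.

Let $\tau\colon O\to O'$ be the bijection which preserves digits. We say that
$(O,\pi)$ and $(O',\pi')$ are \emph{$r$-close} if $\tau$ induces a ring
isomorphism $O/\pi^r\to O'/\pi'^r$. They are always $1$-close. Every isomorphism
$O/\pi^r\to O'/\pi'^r$ inducing the identity on $k$ preserves Teichm\"uller
representatives. Hence it is $W(k)$-linear, and it is induced by $\tau$ for a
suitable choice of $\pi'$.

\begin{lemma}\label{digits}
Suppose that $(O,\pi)$ and $(O',\pi')$ are $r$-close, with $r\ge1$.
\begin{enumerate}
\item For $x\in O^\times$ we have
$\tau(x^{-1})\equiv\tau(x)^{-1}\pmod{\pi'^{r+2}}$.
\item There is $\kappa\in k$ such that for all $x,y\in O$
\[
\tau(x+y)\equiv\tau(x)+\tau(y)+\pi'^r[\kappa\gamma(x_0,y_0)]\pmod{\pi'^{r+1}}.
\]
If $\kappa=0$, then the two pairs are $(r+1)$-close.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tau([a]x)=[a]\tau(x)$ and $\tau([a]+\pi x)=[a]+\pi'\tau(x)$.

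(1) We may assume that $x=1+\pi[u]+\pi^2w$. Then
\[
x^{-1}=1+\pi[-u]+\pi^2\,\frac{[u^2]-w+\pi[u]w}{x}.
\]
Modulo $\pi'^r$, the map $\tau$ takes the fraction to the corresponding fraction
for $\tau(x)$. This proves the claim.

(2) Write $x=[x_0]+\pi u$, $y=[y_0]+\pi w$ and
$[x_0]+[y_0]=[x_0+y_0]+p\Gamma$ with $\Gamma\in W(k)$. Then
$x+y=[x_0+y_0]+\pi(u+w+(p/\pi)\Gamma)$, so
\[
\tau(x+y)-\tau(x)-\tau(y)\equiv(\pi'\tau(p/\pi)-p)\,\Gamma\pmod{\pi'^{r+1}}.
\]
The first factor equals $\tau(p)-p$, which is divisible by $\pi'^r$. This gives
the formula. If $\kappa=0$, then $\tau$ is additive modulo $\pi'^{r+1}$. It is
multiplicative on the elements $[a]\pi^i$, so it is a ring homomorphism modulo
$\pi'^{r+1}$.
\end{proof}

Apply (1) with $r=1$ and $O'=k[[t]]$. We see that for every $O$ the first
digits of $y=x^{-1}$ are
\begin{equation}\label{inverse}
y_0=\frac1{x_0},\qquad y_1=-\frac{x_1}{x_0^2},\qquad
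y_2=-\frac{x_2}{x_0^2}+\frac{x_1^2}{x_0^3}.
\end{equation}

\subsection{Walks}\label{walks}
Let $\Gr$ be the perfect affine Grassmannian of $PGL_2$ over $L$. It is a union
of perfections of projective varieties \cite{BS}. Its $k$-points are the
homothety classes of lattices in $L^2$, that is, the vertices of the Bruhat-Tits
tree. We write $B_n(v)$ for the ball of radius $n$ around a vertex $v$.

Let $V_n(v)\subset\Gr^n$ be the variety of \emph{walks} $v=v_0,v_1,\dots,v_n$,
in which consecutive vertices are adjacent. This is a Demazure variety, and
$V_n(v)\to V_{n-1}(v)$ is a perfect $\PP^1$-bundle \cite[\S1]{Zh}.

A \emph{frame} at $v$ is a basis $(e,f)$ of a lattice in the class $v$, taken up
to a common scalar. For $z\in k$ we define two \emph{steps}, each of which
produces a frame at a neighbor of $v$:
\[
(+,z)\colon(e,f)\mapsto(e+[z]f,\pi f),\qquad
(-,z)\colon(e,f)\mapsto(f+[z]e,\pi e).
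\]
After any step, the step $(-,0)$ returns to the previous vertex. Once a frame at
$v$ is fixed, each sequence of $n$ signs defines an open chart
$\mathbb A^n\subset V_n(v)$, and these charts cover $V_n(v)$.

The walk with steps $(+,x_0),\dots,(+,x_{n-1})$ ends at the lattice
$\langle e+xf,\pi^nf\rangle$, where $x=\sum[x_i]\pi^i\in O/\pi^n$. The walk with
steps $(-,y_0),(+,y_1),\dots,(+,y_{n-1})$ ends at
$\langle f+ye,\pi^ne\rangle$. These two charts cover the walks without
backtracking. They identify the sphere of radius $n$ with $\PP^1(O/\pi^n)$, and
they are glued by $xy=1$. We call $x$ and $y$ the \emph{coordinates} of the
frame.

\begin{prop}\label{same}
Suppose that $n\le3$, or that $(O,\pi)$ and $(O',\pi')$ are $(n-2)$-close. Fix
frames at vertices $v$ and $v'$ of the two trees. Then there is an isomorphism
$\tau_v\colon V_n(v)\to V_n(v')$ which sends each walk to the walk with the same
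steps.
\end{prop}

\begin{proof}
On a dense open set, the coordinates of the chart with signs $s_1,\dots,s_n$ are
obtained from $x\in O/\pi^n$ as follows. If $s_1=-$, replace $x$ by $x^{-1}$.
Record the first digit and delete it. Repeat this with the remaining element of
$O/\pi^{n-1}$ and the sign $s_2$, and so on. By Lemma \ref{digits}(1), the
resulting rational functions of $x_0,\dots,x_{n-1}$ are the same for $O$ and
$O'$.

So the two varieties are covered by affine open sets whose coordinate rings are
the same subrings of one field. Both varieties are separated, so the
intersection of two charts is the spectrum of the ring generated by their two
coordinate rings. Hence the gluing data agree.
\end{proof}

\subsection{Forests}\label{forests}
Let $T$ be a finite rooted forest, and assign a vertex of the Bruhat-Tits tree to
each root. Let $T^\circ$ be the set of non-root vertices, ordered by $a\le c$ if
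$a$ lies on the path from a root to $c$. The depth of $a$ is its distance to its
root, and the depth of $T$ is the largest depth of a vertex.

Let $V_T\subset\Gr^{T^\circ}$ be the variety of maps from $T$ to the tree which
preserve adjacency and have the given values at the roots. Adding a leaf of depth
$j$ amounts to a base change of $V_j\to V_{j-1}$. So $V_T$ is an iterated perfect
$\PP^1$-bundle of dimension $\sharp T^\circ$. Its isomorphism class does not
depend on the values at the roots.

\section{Affine Deligne-Lusztig varieties}

The results of this section are known, see \cite{TX} and \cite{XZ}. We prove them
in the form that we need.

\subsection{Periodic walks}\label{periodic}
Let $G$, $\mu$ and $b$ be as in the introduction. Let $d=[E:F]$ and let $\sigma$
be the Frobenius of $L/F$. The affine Grassmannian of $G$ is a product of $d$
copies of $\Gr$, which are permuted cyclically by $b\sigma$. We use the powers of
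$b\sigma$ to move all coordinates to one factor. A trivial component of $\mu$ then
says that two consecutive vertices are equal, and a non-trivial one that they are
adjacent. After deleting repetitions we obtain
\[
X_\mu(b)=\{(u_i)_{i\in\ZZ};\ u_i\text{ is adjacent to }u_{i+1},\
u_{i+g}=\Phi(u_i)\}\subset\Gr^g.
\]
Here $\Phi=b_0\sigma^d$ with $b_0\in PGL_2(L)$.

Let $(e,f)$ be the standard basis. Let $\ell$ be the minimal distance between a
vertex and its image under $\Phi$, and let $M$ be the subtree where this minimum
is attained. Up to $\sigma^d$-conjugacy there are three cases.
\begin{enumerate}
\item[(i)] $b_0=1$. Then $\ell=0$ and $M$ is the tree of $PGL_2(E)$.
\item[(ii)] $b_0e=\pi f$ and $b_0f=e$. Then $\ell=1$ and $M$ is one edge, which
is reversed by $\Phi$.
\item[(iii)] $b_0e=e$ and $b_0f=\pi^\ell f$ with $\ell>0$. Then $M$ is the
standard apartment.
\end{enumerate}
The element $b$ is basic in cases (i) and (ii). Data for $F$ and $F'$
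\emph{correspond} if they have the same $q$, $d$ and $\mu$ and the same normal form
$b_0$.

\subsection{Irreducible components}\label{components}
Put $n=(g-\ell)/2$. Take $i\in\ZZ$ and $v\in M$. Let $T$ be a forest with $n$
edges which consists of one plane tree at each vertex of the geodesic from $v$ to
$\Phi(v)$. Follow this geodesic, and at each of its vertices go once around the
attached tree. In this way every point of $V_T$ gives a walk
$u_i,\dots,u_{i+g}$ from $v$ to $\Phi(v)$. We obtain a closed immersion
$V_T\to X_\mu(b)$.

\begin{prop}\label{comp}
The variety $X_\mu(b)$ is non-empty if and only if $n\in\ZZ_{\ge0}$. Its
irreducible components are the subvarieties $V_T$ just defined.
\end{prop}

\begin{proof}
For any vertex $u$, the geodesic from $u$ to $\Phi(u)$ meets $M$. So every point
of $X_\mu(b)$ has $u_i\in M$ for some $i$. A walk in a tree is obtained from the
geodesic with the same ends by repeatedly inserting a step forth and back. Hence
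$n\in\ZZ_{\ge0}$, and $u_i,\dots,u_{i+g}$ comes from a point of some $V_T$. Bounded
subsets of $M$ are finite, so the subvarieties $V_T$ form a locally finite cover.
They are all irreducible of dimension $n$.
\end{proof}

We call $T$ a \emph{shape} of the component. By Proposition \ref{cone} below, its
depth depends only on the component.

\section{Algebraic isometries}

\subsection{The nef cone}
For $a\in T^\circ$ of depth $j$, restriction to the path from the root to $a$
gives a projection $V_T\to V_j$.

\begin{prop}\label{cone}
Let $\varphi\colon V_T\to V_{T'}$ be an isomorphism, where the source is formed
with $O$ and the target with $O'$. Then there is an isomorphism of ordered sets
$T^\circ\to T'^\circ$, $a\mapsto a'$, with the following properties.
\begin{enumerate}
\item For $S\subset T^\circ$ let $f_S\colon V_T\to\Gr^S$ be the projection. Then
$\varphi$ maps the connected components of the fibers of $f_S$ onto those of
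$f_{S'}$.
\item For each $a$ of depth $j$, the map $\varphi$ descends to an isomorphism
between the quotients $V_j$ attached to $a$ and $a'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H_a$ be the pull-back under $f_{\{a\}}$ of an ample line bundle on the
image. Choose a point of $V_T$ at which all neighbors of $a$ have the same value.
Moving only the value at $a$ gives a curve $C_a$. The degree of $H_c$ on $C_a$ is
positive for $c=a$ and zero otherwise. Since $\mathrm{Pic}(V_T)_\QQ$ has dimension
$\sharp T^\circ$, the $H_a$ form a basis and span the extremal rays of the nef
cone. So $\varphi$ induces a bijection $a\mapsto a'$.

A curve is contracted by $f_S$ if and only if all $H_a$ with $a\in S$ have degree
zero on it. This proves (1). It follows that $f_S$ and $f_{S'}$ have images of
the same dimension.

A walk without backtracking is determined by its ends. Hence the dimension of the
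image of $f_S$ is the number of $c\in T^\circ$ with $c\le a$ for some $a\in S$.
In particular $c\le a$ if and only if $f_{\{a\}}$ and $f_{\{a,c\}}$ have images of
the same dimension. So the bijection is an isomorphism of ordered sets.

Finally, $V_T\to V_j$ has connected fibers. It also has a section: choose fixed
values at the remaining vertices of depth $1$, and backtrack at the other remaining
vertices. Thus (2) follows from (1).
\end{proof}

\subsection{Isometries of balls}
We call an isometry $\theta\colon B_n(v)\to B_n(v')$ \emph{algebraic} if it
induces an isomorphism $V_n(v)\to V_n(v')$. Its restriction to any ball
$B_r(u)$ with $d(u,v)+r\le n$ is then algebraic too, since $V_r(u)$ is a fiber of
$V_{d(u,v)+r}(v)\to V_{d(u,v)}(v)$.

\begin{cor}\label{isometry}
Every isomorphism $\varphi\colon V_n(v)\to V_n(v')$ is induced by an algebraic
isometry.
\end{cor}

\begin{proof}
By Proposition \ref{cone}, $\varphi$ descends to isomorphisms $\varphi_j$ on
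$V_j(v)$ for $j\le n$. The end point map $V_j(v)\to\Gr$ has connected fibers.
Indeed, moving along curves of the form $C_a$, we can push all backtracks to the
end of a walk and make them run along one fixed edge. So $\varphi_j$ induces a
bijection $\theta_j$ on end points.

For $j\ge2$, the locus $\{v_j=v_{j-2}\}$ in $V_j(v)$ is the union of the
positive-dimensional fibers of the map which forgets $v_{j-1}$. It is therefore
preserved by $\varphi_j$, and so $\theta_j$ extends $\theta_{j-2}$. Together the
$\theta_j$ give the required isometry.
\end{proof}

\subsection{The exponent}
An automorphism of the perfect projective line is a power of Frobenius followed by
a M\"obius transformation. Let $\theta$ be algebraic on $B_1(v)$, and fix a frame
at $v$. Then in a suitable frame at $v'$ the map $\theta$ is
$x_0\mapsto x_0^{p^a}$. We call $a\in\ZZ$ the \emph{exponent} of $\theta$ at $v$.

\begin{lemma}\label{two}
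If $\theta$ is algebraic on $B_2(v)$, then in these frames it is given by
\[
(x_0,x_1)\mapsto(x_0^{p^a},\ c\,x_1^{p^a}+h(x_0))
\]
with $c\in k^\times$ and $h$ regular. In particular $\theta$ has the same exponent
at all neighbors of $v$.
\end{lemma}

\begin{proof}
The second coordinate is a regular function which is injective in $x_1$ for every
$x_0$. So it equals $c(x_0)x_1^{p^{a'}}+h(x_0)$. The function $c$ has no zero and is
therefore constant. The same holds in the chart $(y_0,y_1)$. Comparing the two by
\eqref{inverse}, we find that $x_0^{-2p^a}$ is a constant multiple of
$x_0^{-2p^{a'}}$. So $a'=a$.
\end{proof}

Composing the residue map $O'\to k$ with a power of Frobenius does not change the
ring $O'$ or its tree. It raises all chart coordinates to a power of $p$. We may
therefore always arrange that the exponent is $0$.

\section{Rigidity}

In this section all algebraic isometries have exponent $0$. Let $\Lambda$ and
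$\Lambda'$ be lattices in the classes $v$ and $\theta(v)$. We say that $\theta$ is
\emph{semilinear on $B_m(v)$} if it is induced there by a ring isomorphism
$O/\pi^m\to O'/\pi'^m$ and a semilinear isomorphism
$\Lambda/\pi^m\to\Lambda'/\pi'^m$. The ring isomorphism then induces the identity
on $k$. For $m=1$ the condition always holds.

\subsection{The first discrepancy}\label{discrepancy}
Fix $m\ge2$. Let $\theta$ be algebraic on $B_m(v)$ and semilinear on
$B_{m-1}(v)$. Fix $\pi$ and a frame at $v$. We can choose $\pi'$ and a frame at
$\theta(v)$ such that the two pairs are $(m-1)$-close and $\theta$ is given by
$\tau$ on $B_{m-1}(v)$. We call such a choice \emph{adapted}. On the sphere of
radius $m$ we then have
\[
\theta(x)\equiv\tau(x)+\pi'^{m-1}[\Delta],\qquad
\theta(y)\equiv\tau(y)+\pi'^{m-1}[\Delta^\infty]\pmod{\pi'^m},
\]
where $\Delta$ and $\Delta^\infty$ are regular functions of the digits of $x$ and
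$y$ respectively. By Lemma \ref{digits}(1),
\begin{equation}\label{glue}
\Delta^\infty=-x_0^{-2}\Delta .
\end{equation}

\begin{lemma}\label{form}
Suppose that $\theta$ is also semilinear on $B_{m-1}(u)$ for every neighbor $u$ of
$v$. Then $\Delta=h(x_0)+\beta x_1$ with $h$ regular and $\beta\in k$.
\end{lemma}

\begin{proof}
For $m=2$ this is Lemma \ref{two}. Let $m\ge3$. Fix $x_0$ and write
$x=[x_0]+\pi\xi$, so that $\xi\in O/\pi^{m-1}$ is the coordinate at the
corresponding neighbor. There $\theta$ has the form $\xi\mapsto A\cdot\alpha(\xi)$,
with $\alpha$ a ring isomorphism and $A$ a M\"obius transformation.

This map agrees with $\tau$ modulo $\pi'^{m-2}$. Taking $\xi=0,1,-1$ shows that $A$
is trivial modulo $\pi'^{m-2}$. Hence $\alpha(\pi)=\pi'+[s]\pi'^{m-2}$ for some
$s\in k$, and
\[
A\cdot\alpha(\xi)\equiv\tau(\xi)+\pi'^{m-2}[P(x_1)+sx_2]\pmod{\pi'^{m-1}}
\]
for a polynomial $P$ of degree at most $2$. Letting $x_0$ vary, we get
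\[
\Delta=h+\beta x_1+\rho x_1^2+sx_2
\]
with regular functions $h,\beta,\rho,s$ of $x_0$. There is a similar expression for
$\Delta^\infty$, whose coefficients are regular in $x_0^{-1}$.

Insert \eqref{inverse} into \eqref{glue}. The coefficients of $x_1$ and $x_2$ give
$\beta=\beta^\infty$ and $s=s^\infty$, so these functions are constant. The
coefficient of $x_1^2$ gives
\[
s\,x_0^{-3}+\rho^\infty x_0^{-4}+\rho\,x_0^{-2}=0.
\]
The three terms involve disjoint sets of exponents. Hence $s=\rho=0$.
\end{proof}

We record how $h$ and $\beta$ depend on the adapted choice. Another adapted frame
differs by a matrix which is scalar modulo $\pi'^{m-1}$. This adds to $h$ a
polynomial of degree at most $2$, and every such polynomial occurs. Another
adapted uniformizer is congruent to $\pi'+[c]\pi'^{m-1}$ modulo $\pi'^m$, and it
changes $\tau(x)$ by $\pi'^{m-1}[cx_1]$. This multiplies $h$ by a non-zero constant.
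Taking $c=\beta$ we can make $\beta$ vanish. (For $m=2$ note that $1+\beta\ne0$ by
Lemma \ref{two}.) In particular, the set of non-integral exponents which occur in
$h$ does not depend on the adapted choice.

\subsection{Extension across a neighbor}
Let $\theta$ be algebraic on $B_m(v)$, and let $z$ be a neighbor of $v$. We
consider the following condition.

\medskip
\noindent$(\mathbf E_z)$\quad $\theta$ extends to an algebraic isometry on
$B_{m+1}(z)$ which is semilinear on $B_{m-1}(u)$ for all $u$ with $d(u,z)\le2$.
\medskip

It implies the hypotheses of Lemma \ref{form} at $z$ and at all neighbors of $z$,
including $v$. For $m=2$ it only says that $\theta$ extends to an algebraic
isometry on $B_3(z)$.

\begin{lemma}\label{germ}
Suppose that $(\mathbf E_z)$ holds for the neighbor $z$ with $x_0=\infty$. Then
no non-integral exponent greater than $1$ occurs in $h$.
\end{lemma}

\begin{proof}
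Let $(e,f)$ be the frame at $v$. Give $z$ the frame $(e,\pi^{-1}f)$, and write its
coordinate as $\xi=[w]+\pi x$. Then $x$ is the coordinate at the neighbor $u_w$
reached by the step $(+,w)$. For $w=0$ we get $v$ with its frame $(e,f)$.

Apply Lemma \ref{form} at $z$, with an adapted choice for which $\beta=0$. Then
\[
\theta(\xi)\equiv\tau(\xi)+\pi'^{m-1}[\eta(w)]\pmod{\pi'^m}
\]
with $\eta$ regular. So we obtain an adapted choice at $u_w$ by subtracting the
constant $\pi'^{m-2}[\eta(w)]$ from the coordinate at $\theta(u_w)$. Lemma
\ref{form}, applied at every $u_w$, now gives
\begin{equation}\label{next}
\theta(\xi)\equiv\tau(\xi)+\pi'^{m-1}[\eta(w)]+\pi'^m[H(w,x_0)+B(w)x_1]
\pmod{\pi'^{m+1}}.
\end{equation}
The functions $H$ and $B$ are regular because $\theta$ is algebraic on
$B_{m+1}(z)$. By \S\ref{discrepancy}, the functions $h(x_0)$ and $H(0,x_0)$ have
the same non-integral exponents.

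In the other chart at $z$ there is a formula like \eqref{next}, with functions
$\eta^\infty$, $H^\infty$ and $B^\infty$. We compare it with the inverse of
\eqref{next}. By Lemma \ref{digits}(1) with $r=m-1$, we have modulo $\pi'^{m+1}$
\[
\theta(\xi)^{-1}\equiv\tau(\xi^{-1})+\pi'^{m-1}\Bigl[-\frac{\eta}{w^2}\Bigr]
+\pi'^m\Bigl[-\frac{H+Bx_1}{w^2}+\frac{2\eta x_0}{w^3}+R(w)\Bigr].
\]
Here $R=\eta^2/w^3$ if $m=2$, and $R=0$ otherwise. It follows that
$\eta^\infty=-\eta/w^2$. Then the last bracket must equal
\[
H^\infty\Bigl(\frac1w,-\frac{x_0}{w^2}\Bigr)
+B^\infty\Bigl(\frac1w\Bigr)\Bigl(-\frac{x_1}{w^2}+\frac{x_0^2}{w^3}\Bigr).
\]
Let $\lambda$ be a non-integral exponent. Let $H_\lambda$ and $H_\lambda^\infty$ be
the coefficients of the $\lambda$-th power of the second variable in $H$ and
$H^\infty$. Comparing the coefficients of $x_0^\lambda$ gives
\[
H_\lambda(w)=\pm w^{2-2\lambda}H^\infty_\lambda(w^{-1}).
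\]
The left side has only non-negative exponents. If $\lambda>1$, the right side has
only negative ones. So $H_\lambda=0$.
\end{proof}

\subsection{Three neighbors}

\begin{prop}\label{three}
If $(\mathbf E_z)$ holds for three distinct neighbors $z$ of $v$, then $\theta$ is
semilinear on $B_m(v)$. In particular $O/\pi^m\cong O'/\pi'^m$.
\end{prop}

\begin{proof}
Choose the frame $(e,f)$ at $v$ so that the three neighbors are $x_0=\infty$, $0$
and $-1$. Make an adapted choice with $\beta=0$. By Lemma \ref{germ}, $h$ has no
non-integral exponent greater than $1$. Exchanging the two basis vectors on both
sides replaces $h$ by $-y_0^2h(y_0^{-1})$, by \eqref{glue}. This function is
regular, and Lemma \ref{germ} applies to it. Hence $h$ is a polynomial of degree at
most $2$.

This argument used only the neighbors $0$ and $\infty$ of the frame. So it also
applies to the frame $(e-f,f)$, whose coordinate is $x+1$. Change the frame at
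$\theta(v)$ in the same way. By Lemma \ref{digits}(2) with $r=m-1$,
\[
\theta(x)+1\equiv\tau(x+1)+\pi'^{m-1}[h(x_0)-\kappa\gamma(x_0,1)]\pmod{\pi'^m}.
\]
Therefore $h(x_0)-\kappa\gamma(x_0,1)$ is a polynomial as well. But
$\gamma(x_0,1)$ contains the term $-x_0^{1/p}$, so $\kappa=0$.

Thus $\tau$ is a ring isomorphism modulo $\pi^m$. After a change of the frame at
$\theta(v)$ we have $h=0$, and $\theta$ is given by $\tau$ on $B_m(v)$.
\end{proof}

\begin{theorem}\label{rigidity}
An algebraic isometry on $B_{3m-2}(v)$ is semilinear on $B_m(v)$.
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $m\ge2$. If
$d(u,v)\le3$, then $\theta$ is algebraic on $B_{3(m-1)-2}(u)$, and hence semilinear
on $B_{m-1}(u)$. Since $m+2\le3m-2$, it is also algebraic on $B_{m+1}(z)$ for each
neighbor $z$ of $v$. So $(\mathbf E_z)$ holds for every $z$, and Proposition
\ref{three} applies.
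\end{proof}

\section{The comparison theorems}

\subsection{Proof of Theorems A and B}
The isomorphisms of Proposition \ref{same} commute with the projections
$V_j\to V_{j-1}$. By \S\ref{forests} they give Theorem A(1).

An isomorphism $Z\cong Z'$ gives an algebraic isometry on a ball of radius
$\delta$, by Proposition \ref{cone} and Corollary \ref{isometry}. So Theorem A(2)
follows from Theorem \ref{rigidity}.

Theorem B follows from Theorem A with $m=2$, because $W(k)/p^2$ is not isomorphic
to $k[t]/t^2$. \qed

\subsection{Theorem C: construction of the isomorphisms}
Put $r=2$ in case (i) of \S\ref{periodic}, and $r=3$ in cases (ii) and (iii).
Assume that $n\le r$. We choose frames at the vertices of $M$, in the same way for
$F$ and $F'$.

In cases (ii) and (iii) we use the frames $(e,\pi^jf)$. In case (i) we start with
the standard frame and transport it outwards along $M$, choosing for each edge a
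step with coordinate in $\FF_{q^d}$. This also identifies $M$ with $M'$. In all
cases, of two adjacent vertices of $M$, one has the frame obtained from the frame of
the other by a single step. For $v\in M$ let $\tau_v$ be the algebraic isometry on
$B_r(v)$ given by Proposition \ref{same} and Corollary \ref{isometry}.

Suppose that the frame at $u\in M$ is obtained by a step from the frame at
$v\in M$. We claim that $\tau_u$ and $\tau_v$ agree on
\[
B_r(u)\cap B_r(v)=B_{r-1}(u)\cup B_{r-1}(v).
\]
On $B_{r-1}(u)$ this holds by definition. On $B_{r-1}(v)$, the map $\tau_u$ is the
one attached to the frame obtained from $u$ by the step $(-,0)$. In cases (ii) and
(iii), this is the frame at $v$ with its two vectors exchanged. Exchanging them on
both sides does not change $\tau_v$. In case (i) we have $r-1=1$, so only the frame
modulo $\pi$ matters. It differs from the frame at $v$ by the same element of
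$GL_2(k)$ on both sides. This proves the claim.

The vertices of $M$ within distance $r$ of a given vertex form a subtree. So the
$\tau_v$ glue to an isometry between the $r$-neighborhoods of $M$ and $M'$.

The map $\Phi$ permutes the chosen frames, up to exchanging the two vectors, and it
raises chart coordinates to the power $q^d$. It does so in the same way on both
sides. Hence our isometry commutes with $\Phi$.

By Proposition \ref{comp}, all walks in $X$ stay within distance $n$ of $M$. So we
obtain a bijection $X(k)\to X'(k)$. It maps each component $V_T$ isomorphically onto
a component of $X'$. By \S\ref{notation} it is an isomorphism.

\subsection{Theorem C: the remaining cases}
If $n\ge4$, take $T$ to be a path with $n$ edges starting at a root. This gives a
component of depth $n$, so $X\not\cong X'$ by Theorem B.

It remains to treat case (i) with $n=3$, so that $g=6$. Fix $v\in M$, and let
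$z\in M$ be a neighbor of $v$. Consider the components
\begin{align*}
P&=\{(u_0,\dots,u_6)=(v,u_1,u_2,u_1,v,u_5,v)\}\cong V_2(v)\times V_1(v),\\
Z_z&=\{(u_{-1},\dots,u_5)=(z,u_0,u_1,u_2,u_1,u_0,z)\}\cong V_3(z).
\end{align*}
The surface $S_z=V_2(v)\times\{z\}\subset P$ is also the fiber of
$Z_z\to V_1(z)$ over $v$.

Suppose that $\varphi\colon X\to X'$ is an isomorphism. By Proposition
\ref{cone}, the shape of $\varphi(P)$ is a root with two branches, of lengths $2$
and $1$. After shifting the indices on $X'$, we may write $\varphi(P)$ in the same
form as $P$, with some $v'\in M'$. By the same proposition,
$\varphi|_P=\theta\times\theta_1$ with an isomorphism
$\theta\colon V_2(v)\to V_2(v')$.

Likewise the shape of $\varphi(Z_z)$ is a path with three edges, starting at a root
in some position $i$. The surface $\varphi(S_z)=V_2(v')\times\{\theta_1(z)\}$ is a
fiber of the projection of $\varphi(Z_z)$ to $V_1$. On such a fiber the non-constant
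coordinates are those with index $i+2$, $i+3$ or $i+4$ modulo $6$. On
$\varphi(S_z)$ they are those with index $1$, $2$ or $3$. So we may take $i=-1$, and
$\varphi(Z_z)=Z_{\theta_1(z)}$.

It follows that $\theta$ is the restriction of an isomorphism
$V_3(z)\to V_3(\theta_1(z))$ to the fiber over $v$. By Corollary \ref{isometry},
condition $(\mathbf E_z)$ holds with $m=2$. This is true for all $q^d+1$ neighbors
$z$ of $v$ in $M$. Proposition \ref{three} now gives $W(k)/p^2\cong k[t]/t^2$, a
contradiction. This finishes the proof of Theorem C. \qed

\subsection{Examples}\label{examples}

\subsubsection{Hilbert modular varieties}
Take $F=\QQ_p$, $d=g$ and $b$ basic. This is the datum of the supersingular locus
for a totally real field of degree $g$ in which $p$ is inert. We have
$n=\lfloor g/2\rfloor$, and Theorems B and C give the following.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
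\hline
$g$ & all components agree & $X\cong X'$\\
\hline
$1,2,3,4,5$ & yes & yes\\
\hline
$6$ & yes & no\\
\hline
$7$ & yes & yes\\
\hline
$\ge8$ & no & no\\
\hline
\end{tabular}
\end{center}
\medskip

\subsubsection{Most components differ}
Let $g=2n$ and let $b$ be basic. The group $J_b=PGL_2(E)$ acts transitively on the
vertices of $M$. So each pair $(i \bmod g,T)$, with $T$ a plane tree with $n$ edges,
determines a $J_b$-orbit of components. An orbit comes from at most $g$ pairs, since
$i$ and a general point of the component determine $T$. Hence the number of orbits
is at least the Catalan number $\frac1{n+1}\binom{2n}{n}$.

Plane trees of depth at most $3$ correspond to closed walks of length $2n$ from an
end of the path with four vertices. The spectral radius of this graph is
$(1+\sqrt5)/2<\sqrt3$. So at most $2n\cdot3^n$ orbits have depth at most $3$. By
Theorem B, the proportion of orbits whose components agree with their function field
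analogues tends to $0$ exponentially in $n$.

\end{document}
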